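\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}
\title{On identities in the square of a Burnside variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $\B_p$ the variety of groups of exponent dividing $p$. Boatman and Olshanskii proved that for large primes $p$ the product $\B_p\B_p$ has no finite basis of identities and, moreover, has infinite axiomatic rank. We obtain both statements from one short computation in the space $\Fp^m$, based on the classical description of the free central extension of a free Burnside group. No auxiliary finite $p$-groups and no new inductive presentations are needed. The proof works for all primes $p>665$.
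\end{abstract}

\section{Introduction}

A variety of groups is {\it finitely based} if finitely many identities suffice to define it. Its {\it axiomatic rank} is the least number of variables in which a defining set of identities can be written, and its {\it basis rank} is the least $d$ such that it is generated by its $d$-generated groups.

For a group $G$, we write $G^n$ for the subgroup generated by the $n$th powers. The Burnside variety $\B_n$ consists of the groups with $G^n=\{1\}$, and the product $\B_r\B_s$ consists of the groups with $(G^s)^r=\{1\}$. In particular, $\B_p\B_p$ is defined by the identities
\begin{equation}\label{laws}
(x_1^px_2^p\cdots x_m^p)^p=1,\qquad m=1,2,\dots
\end{equation}

Products of Burnside varieties are among the easiest to describe of the varieties without a finite basis. Bryant \cite{B} and Kleiman \cite{K73} found the example $\B_4\B_2$, and a later theorem of Kleiman \cite{K74} covers $\B_{p^2}\B_p$ for all primes $p$. Gupta and Krasilnikov asked whether $\B_p\B_p$ is another example when $p$ is large (\cite{GK}, Problem 2). Boatman and Olshanskii \cite{BO} confirmed this for $p>10^{10}$. The purpose of this note is to give a simpler proof of their theorem. It also gives a smaller bound.

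\begin{theorem}\label{main}
If $p>665$ is a prime, then no finite set of identities defines the variety $\B_p\B_p$.
\end{theorem}

Both ranks of $\B_p\B_p$ were determined in \cite{BO} as well. We recover them in the following form.

\begin{theorem}\label{rank}
Let $p>665$ be a prime.

(1) For every $m\ge 2$, the identity $(x_1^p\cdots x_m^p)^p=1$ does not follow from the set of all identities of $\B_p\B_p$ in fewer than $m$ variables. Hence the axiomatic rank of $\B_p\B_p$ is infinite.

(2) The basis rank of $\B_p\B_p$ is $2$.
\end{theorem}

We keep the general aim of \cite{BO}: the law $x^p=1$ should fail in $G^p$ only at long products of $p$th powers. In \cite{BO}, such products are found by counting in a finite group of unitriangular matrices whose entries are multilinear forms. That group then dictates the choice between the exponents $p$ and $p^2$ in an inductively defined presentation, which is analysed by means of Theorem 26.4 of \cite{O89}. Here both steps are replaced by a single observation, Lemma \ref{hom}, applied twice.

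\begin{rk}
Like the proof in \cite{BO}, ours depends on the theory of infinite groups of large odd exponent, which we do not reprove. For Theorems \ref{main} and \ref{rank}~(1) this dependence is confined to Lemma \ref{per}. That lemma concerns only the standard presentation of the ordinary free Burnside group, and for large exponents it has been known since 1985 \cite{AO}. The device of prescribing the values of the defining relators in a central extension is due to Adian (\cite{A}, Chapter VII).
\end{rk}

\section{Auxiliary homomorphisms}\label{aux}

From now on, $p>665$ is a prime. We recall two properties of the {\it periods} of the free Burnside group, that is, of the words $A$ occurring in its standard defining relations $A^p=1$.

\begin{lemma}\label{per}
A free group $F$ of finite rank at least $2$ has a subset $\E$ with the following properties.

(1) (\cite{A}, VI.2.5) Modulo $F^p$, each element of $F$ is conjugate to $A^k$ for some $A\in\E$ and $k\in\mathbb Z$.

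(2) (\cite{AA}, Theorems 1 and 2, Corollary 2) The group $F^p/[F^p,F]$ is free abelian, and the cosets of the elements $A^p$, indexed by $A\in\E$, form a basis of it.
\end{lemma}

In both references, $\E$ is the set of elementary periods defined in \cite{A}, VI.2.1, and the exponent may be any odd integer $\ge 665$. For exponents greater than $10^{10}$ one can use Olshanskii's periods instead; see \cite{AO} and \cite{O89}, Theorem 19.4 and \S 31. Both systems of periods are used, for a different purpose, in \cite{ZR}.

Let $V$ be a vector space over $\Fp$. Call a mapping $f\colon V\to V$ {\it homogeneous} if $f(kv)=kf(v)$ for all $k\in\Fp$ and $v\in V$. Such a mapping need not be additive.

\begin{lemma}\label{hom}
Let $F$ be a noncyclic free group, $\alpha\colon F\to V$ a homomorphism, and $f\colon V\to V$ a homogeneous mapping. Then there is a unique homomorphism $\beta\colon F^p\to V$ such that
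$$\beta(w^p)=f(\alpha(w))\quad\text{for all } w\in F.$$
\end{lemma}

\begin{proof}
Uniqueness is clear, since the $p$th powers generate $F^p$.

Suppose that $F$ has finite rank. By Lemma \ref{per}~(2), there is a homomorphism $\beta\colon F^p\to V$ which vanishes on $[F^p,F]$ and satisfies $\beta(A^p)=f(\alpha(A))$ for all $A\in\E$. By Lemma \ref{per}~(1), any $w\in F$ has the form $tA^kt^{-1}z$, where $t\in F$, $A\in\E$ and $z\in F^p$. The subgroup $F^p$ is central modulo $[F^p,F]$, and so $w^p\in (A^p)^kz^p[F^p,F]$. Since $pV=0$, we have $\alpha(z)=0$ and $\beta(z^p)=p\beta(z)=0$. Therefore
$$\beta(w^p)=kf(\alpha(A))=f(k\alpha(A))=f(\alpha(w)).$$

If $F$ has infinite rank, apply this to each noncyclic subgroup $L$ generated by a finite part of a fixed basis. By uniqueness, the resulting homomorphisms $L^p\to V$ are compatible with inclusions, and so they define $\beta$ on the directed union $F^p=\bigcup_L L^p$.
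\end{proof}

\section{Main construction}\label{mc}

Fix $m\ge 2$. Let $F$ be the free group with basis $a_1,\dots,a_m$, let $V=\Fp^m$ have the standard basis $e_1,\dots,e_m$, and define a homomorphism $\alpha\colon F\to V$ by $\alpha(a_i)=e_i$. The mappings
$$f_j(v)=\begin{cases} v&\text{if exactly $j$ coordinates of $v$ are nonzero,}\\ 0&\text{otherwise}\end{cases}$$
are homogeneous. The subgroup $F^p$ is noncyclic, and it is free by the Nielsen--Schreier theorem. So we may apply Lemma \ref{hom} first to $F$ and then to $F^p$. This gives homomorphisms $\beta\colon F^p\to V$ and $\gamma\colon (F^p)^p\to V$ such that
$$\beta(w^p)=f_1(\alpha(w))\quad (w\in F),\qquad \gamma(h^p)=f_m(\beta(h))\quad (h\in F^p).$$

\begin{lemma}\label{key}
(1) $\gamma\big((a_1^p\cdots a_m^p)^p\big)\ne 0$.

(2) If a subgroup $K\le F$ is generated by fewer than $m$ elements, then $\gamma$ vanishes on $(K^p)^p$.
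\end{lemma}

\begin{proof}
(1) We have $\beta(a_1^p\cdots a_m^p)=e_1+\dots+e_m$, and $f_m$ fixes this nonzero vector.

(2) The subspace $\alpha(K)$ has dimension less than $m$, so for some $i$ it contains no nonzero multiple of $e_i$. Hence the $i$th coordinate of $\beta(w^p)=f_1(\alpha(w))$ is zero for all $w\in K$. As $\beta$ is a homomorphism, the $i$th coordinate of $\beta(h)$ is zero for all $h\in K^p$. Thus $\gamma(h^p)=f_m(\beta(h))=0$ for these $h$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} and of part (1) of Theorem \ref{rank}]
Let $N$ be generated by the subgroups $(K^p)^p$, where $K$ runs over all subgroups of $F$ generated by fewer than $m$ elements. Conjugation permutes these subgroups, so $N$ is normal in $F$. Any $m-1$ elements of $F/N$ lie in the image of some such $K$, and this image belongs to $\B_p\B_p$. Hence $F/N$ satisfies all identities of $\B_p\B_p$ in fewer than $m$ variables.

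By Lemma \ref{key}, $\gamma$ vanishes on $N$ but not at $(a_1^p\cdots a_m^p)^p$. So the $m$th identity of (\ref{laws}) fails in $F/N$, which proves Theorem \ref{rank}~(1). Theorem \ref{main} follows, because a finite set of identities involves only finitely many variables.
\end{proof}

\begin{rk}
The same proof shows that $\B_r\B_s$ has infinite axiomatic rank whenever the odd integers $r,s\ge 665$ have a common prime divisor $q$. Indeed, the proof of Lemma \ref{hom} remains valid with any odd $n\ge 665$ in place of $p$, provided that $nV=0$. Take $V=\mathbb F_q^m$, and use $n=s$ to construct $\beta$ and $n=r$ to construct $\gamma$.
\end{rk}

\section{The basis rank}

This section is independent of Sections \ref{aux} and \ref{mc} and is included for completeness. The choice of the subgroup $K$ and of its basis is taken from \cite{BO}. We map $K$ directly onto a free group, which makes wreath products and discrimination unnecessary.

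\begin{proof}[\bf Proof of part (2) of Theorem \ref{rank}]
Let $F$ be free of rank $2$, and let $E$ be free of any finite rank. The groups $E/(E^p)^p$ generate $\B_p\B_p$, and this variety is not abelian. So it is enough to show that $E/(E^p)^p$ is a homomorphic image of a subgroup of $F/(F^p)^p$.

By Shirvanyan's theorem \cite{Sh}, the group $F/F^p$ contains a free Burnside group of exponent $p$ and infinite rank. Taking finitely many of its free generators, we obtain a subgroup $K$ of infinite index in $F$ and an epimorphism $\varepsilon\colon K\to E/E^p$ with kernel $F^p$. A finitely generated subgroup of $F$ containing a nontrivial normal subgroup of $F$ has finite index (\cite{LS}, Proposition I.3.11). Therefore $K$ has an infinite basis $y_1,y_2,\dots$

Choose $s$ so that $\varepsilon(y_1),\dots,\varepsilon(y_s)$ generate $E/E^p$. Multiplying each $y_j$ with $j>s$ by a suitable word in $y_1,\dots,y_s$, we pass to a basis in which $\varepsilon(y_j)=1$ for $j>s$. Then $\varepsilon$ lifts to a homomorphism $\eta\colon K\to E$ which maps $\{y_j\mid j>s\}$ onto the countable set $E^p$. This $\eta$ is surjective, and $\eta(F^p)\le E^p$. Hence it induces an epimorphism $K/(F^p)^p\to E/(E^p)^p$.
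\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. I. Adian, {\it The Burnside Problem and Identities in Groups}, Ergebnisse der Mathematik 95, Springer, 1979.

\bibitem{AA} S. I. Adian, V. S. Atabekyan, Central extensions of free periodic groups, {\it Sb. Math.} 209 (2018), no. 12. Statements are numbered here as in arXiv:1811.07167.

\bibitem{AO} I. S. Ashmanov, A. Yu. Olshanskii, Abelian and central extensions of aspherical groups, {\it Soviet Math. (Iz. VUZ)} 29 (1985), no. 11, 65--82.

\bibitem{BO} N. S. Boatman, A. Yu. Olshanskii, On identities in the products of group varieties, arXiv:1408.1521 (2014).

\bibitem{B} R. M. Bryant, Some infinitely based varieties of groups, {\it J. Austral. Math. Soc.} 16 (1973), 29--32.

\bibitem{GK} C. K. Gupta, A. N. Krasilnikov, The finite basis question for varieties of groups---some recent results, {\it Illinois J. Math.} 47 (2003), 273--283.

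\bibitem{K73} Yu. G. Kleiman, On a basis of the product of varieties of groups, {\it Math. USSR-Izv.} 7 (1973), 91--94.

\bibitem{K74} Yu. G. Kleiman, On a basis of the product of varieties of groups. II, {\it Math. USSR-Izv.} 8 (1974), 481--489.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, {\it Combinatorial Group Theory}, Springer, 1977.

\bibitem{O89} A. Yu. Olshanskii, {\it Geometry of Defining Relations in Groups}, Nauka, 1989; English translation, Kluwer, 1991.

\bibitem{Sh} V. L. Shirvanyan, Embedding the group $B(\infty,n)$ in the group $B(2,n)$, {\it Math. USSR-Izv.} 10 (1976), 181--199.

\bibitem{ZR} I. N. Zyabrev, E. A. Reznichenko, On identities in connected topological groups, arXiv:2406.05203.

\end{thebibliography}

\end{document}
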